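# Effective models of every order for Helmholtz's equation in a corner with a thin layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Helmholtz's equation in a Dirichlet sector, locally perturbed at its corner and coated on one side by a layer of thickness $\varepsilon$. Baudet recently built effective models of order 3 and 5 for this problem. They require absorption, and a stability condition linking $\varepsilon$ to the radius and the rank of a transparent condition around the corner. We construct effective models of every odd order. With absorption, they are uniformly well-posed without any stability condition. Their error bound contains no logarithm of $\varepsilon$ and no power of the rank, and it is optimal in $\varepsilon$ and, except at finitely many angles, in the radius. For thin layers we also treat real frequencies.

## 1. Introduction

### 1.1 Motivations and setting of the problem

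A coating much thinner than the wavelength is expensive to mesh, so it is usually replaced by an effective boundary condition. When the coating stops at a corner, singularities limit the accuracy of such conditions. Our aim is to recover an arbitrary order of accuracy in that situation.

We use the setting of [Bau26b]. Let $\Theta\in(0,2\pi)$, and let $\Omega=\{0<\theta<\Theta\}$ be the sector with sides $\Gamma=\{\theta=0\}$ and $\Sigma_\Omega=\{\theta=\Theta\}$. Let $\Lambda=(0,\infty)\times(-1,0)$. The open set $\Omega_1$ coincides with $\Omega\cup\Gamma\cup\Lambda$ outside $B(0,R_c)$. The coefficients $\mu,\rho\in L^\infty(\Omega_1)$ have a positive lower bound. Outside that disc they equal $\mu_0,\rho_0$ in $\Omega$ and $\mu_1,\rho_1$ in $\Lambda$.

We take $R_c\ge1$ so large that $\Omega\cap\{r>R_c\}$ and $\Lambda$ meet only along $\Gamma$. Then $\Omega_1$ consists of a sectorial part $\Omega\cap\{r>R_c\}$, a *layer* $\Lambda\cap\{x>R_c\}$, their interface, and a bounded *core*. Scaling by $\varepsilon$ gives $\Omega_\varepsilon,\mu_\varepsilon,\rho_\varepsilon$. The exact solution satisfies
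$$-\operatorname{div}(\mu_\varepsilon\nabla u_\varepsilon)-\omega^2\rho_\varepsilon u_\varepsilon=f\ \text{ in }\Omega_\varepsilon,\qquad u_\varepsilon=0\ \text{ on }\partial\Omega_\varepsilon.\tag{1.1}$$
Here $\omega\neq0$, $0\le\arg\omega<\pi$, and $f\in H^{-1}(\Omega)$ is supported at a positive distance from $\Gamma$. If $\Im\omega>0$, the Lax–Milgram theorem gives $\|u_\varepsilon\|_{H^1}\le C\|f\|_{H^{-1}}$.

**Notations.**

- $\tau=\pi/\Theta>\frac12$, $\ \mathbb P=\mathbb N+\tau\mathbb N$, $\ k_i=\omega\sqrt{\rho_i/\mu_i}$ and $A=\partial_x^2+k_1^2$.
- $R_s=\operatorname{dist}(0,\operatorname{supp}f)$, and $R\in(0,R_s)$ is fixed.
- On $\Omega_\varepsilon$, $\mathbf r$ equals $r$ in the sectorial part, $x$ in the layer and $\varepsilon R_c$ in the core. In the layer, $t=1+y/\varepsilon\in(0,1)$.
- $\mathcal N_b=\{\operatorname{dist}(\cdot,\Gamma)<b\}$. Norms on $\mathcal N_b$ are taken on its intersection with the domain of the function.
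- Constants may depend on $\Omega_1,\mu,\rho,\omega,R,R_s,\operatorname{dist}(\operatorname{supp}f,\Gamma)$ and on the order $m$.

### 1.2 State of the art

For a smooth coated boundary, conditions of Robin and Ventcel type go back to [EngNed93, BenLem96]. Polynomial approximation across a thin domain gives a hierarchy of reduced models [VogBab81], related to Padé approximation of the impedance [DruMos02]. At a corner the usual conditions lose accuracy [Via05]; see [AuvVia18] for partial remedies. Complete asymptotic expansions are known for Poisson's equation [CalCosDauVia06], and for (1.1) with absorption [Bau26a].

The closest result is [Bau26b, Theorems 9.1.2 and 9.1.4]. As in [GivRivKel92] for uncoated corners, a disc of radius $R^\circ$ is removed and a Dirichlet-to-Neumann (DtN) condition of rank $N$ is imposed on its boundary. For $m\in\{3,5\}$ and $\omega\notin\mathbb R$, the $H^1$ error is shown to be at most
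$$C\Big[\Big(\frac{\varepsilon}{R^\circ}\Big)^m(1+|\ln\varepsilon|)^{\ell_m}N^3+\Big(\frac{R^\circ}{R}\Big)^{N\tau}\Big].\tag{1.2}$$
The integer $\ell_m$ depends on $\Theta$, and an appendix explains how to lower $N^3$ to $N^{2.5+\eta}$. The hypotheses are $\varepsilon\le(R^\circ)^2$ and a stability condition, which reads $\varepsilon\le cR^\circ N^{-3}(1+|\ln R^\circ|)^{-3}$ for $m=3$. To our knowledge, no model of higher order is available for this problem.

### 1.3 Description of the models

Let $m=2s+1\ge3$ be odd, let $N\ge1$ and let $\varepsilon R_c\le R^\circ\le R$. The lower bound on $R^\circ$ only says that the disc contains the perturbation of the corner. We set
$$\delta=\varepsilon/R^\circ,\qquad\Omega^\circ=\Omega\cap\{r>R^\circ\},\qquad\Gamma^\circ=\Gamma\cap\{x>R^\circ\},\qquad\Sigma^\circ=\Omega\cap\{r=R^\circ\}.$$

Let $\mathcal P$ be the space of odd polynomials in $t$ of degree at most $s$. Let $Q$ be the orthogonal projector of $L^2(0,1)$ onto the odd polynomials of degree at most $s-1$. The space $H$ consists of the pairs $\mathbf v=(v,V)\in H^1(\Omega^\circ)\times L^2(\Gamma^\circ;\mathcal P)$ such that $v=0$ on $\Sigma_\Omega$, $V(\cdot,1)=v$ on $\Gamma^\circ$, and
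$$\|\mathbf v\|^2:=\|v\|_{H^1(\Omega^\circ)}^2+\varepsilon^{-1}\|\partial_tV\|_{L^2}^2+\varepsilon\|\partial_xQV\|_{L^2}^2<\infty.$$
We write $\|\mathbf v\|_b$ when $\Omega^\circ$ is replaced by $\Omega^\circ\cap\mathcal N_b$. We define
$$\begin{aligned}a(\mathbf u,\mathbf v)={}&\int_{\Omega^\circ}\big(\mu_0\nabla u\cdot\nabla\bar v-\omega^2\rho_0u\bar v\big)\\&+\int_{\Gamma^\circ}\int_0^1\Big(\frac{\mu_1}{\varepsilon}\partial_tU\,\partial_t\bar V+\varepsilon\mu_1\,\partial_xQU\,\partial_xQ\bar V-\varepsilon\omega^2\rho_1\,QU\,Q\bar V\Big)dt\,dx.\end{aligned}\tag{1.3}$$
The trace $\operatorname{tr}\mathbf v=(v_{|\Sigma^\circ},QV(R^\circ))$ belongs to $\mathcal T=L^2(\Sigma^\circ)\times Q\mathcal P$, whose scalar product is
$$\langle\xi,\xi'\rangle=\mu_0\int_{\Sigma^\circ}\xi_1\bar\xi'_1+\varepsilon\mu_1\int_0^1\xi_2\bar\xi'_2.$$
The *effective model of order $m$* is to find $\mathbf u^{(m)}_\varepsilon=(u^{(m)}_\varepsilon,U^{(m)}_\varepsilon)$ such that
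$$a(\mathbf u^{(m)}_\varepsilon,\mathbf v)+\langle\mathbf S\operatorname{tr}\mathbf u^{(m)}_\varepsilon,\operatorname{tr}\mathbf v\rangle=\langle f,\bar v\rangle\qquad\text{for all }\mathbf v\in H\text{ with bounded support}.\tag{1.4}$$

For $m=3$ and $m=5$, (1.3) gives the Robin and Ventcel conditions used in [Bau26b]. In general there are $\lfloor(m-3)/4\rfloor$ auxiliary unknowns on $\Gamma^\circ$, and no derivative of order higher than two. For instance, $m=7$ gives
$$\mu_0\partial_nu+\frac{\mu_1}{\varepsilon}u-\frac{\varepsilon\mu_1}{3}Az=0,\qquad z-\frac{\varepsilon^2}{15}Az=u\qquad\text{on }\Gamma^\circ.$$

The operator $\mathbf S$ has rank at most $N$ and is given in Definition 4.3. As in [Bau26b], it is built from explicit functions and from finitely many coefficients of corner profiles, which do not depend on $\varepsilon$, $\omega$ or $f$. It differs from the operator of [Bau26b] mainly in that traces are tested against the *fluxes* of the modes. Stability then reduces to the sign of an explicit matrix, which is checked during the construction. The check is always passed when $\delta$ is small. Modes beyond the rank $\lceil\ln^2\delta\rceil$ are discarded, because their contribution is below the modelling error.

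### 1.4 Statement of the main results

**Theorem 1.1 (well-posedness and uniform stability).** *Let $\Im\omega>0$. For every odd $m\ge3$, every $N\ge1$ and all $0<\varepsilon R_c\le R^\circ\le R$, problem (1.4) has a unique solution in $H$. It satisfies $\|\mathbf u^{(m)}_\varepsilon\|\le C\|f\|_{H^{-1}}$, with $C$ independent of $m,N,\varepsilon,R^\circ$.*

**Theorem 1.2 (error estimate).** *Under the same assumptions,*
$$\|u^{(m)}_\varepsilon-u_\varepsilon\|_{H^1(\Omega^\circ)}\le C\Big[\varepsilon^m\gamma(R^\circ)+\Big(\frac{R^\circ}{R}\Big)^{(N+1)\tau}\Big]\|f\|_{H^{-1}},\qquad\gamma(\sigma)^2:=\int_\sigma^{R_s}r^{2\tau-2m-1}dr,\tag{1.5}$$
*with $C$ independent of $N,\varepsilon,R^\circ$.*

The first term is comparable to $(\varepsilon/R^\circ)^m(R^\circ)^\tau$ if $\tau<m$, and to $\varepsilon^m$ if $\tau>m$. It is always at most $C(\varepsilon/R^\circ)^m$. Thus (1.5) improves (1.2) already for $m=3,5$.

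**Proposition 1.3 (optimality).** *Let $\Im\omega>0$ and let $f\in L^2$ have bounded support. Let $u_0\in H^1_0(\Omega)$ solve $-\mu_0(\Delta+k_0^2)u_0=f$. Fix $R^\circ$ and let $\varepsilon\to0$ with $N\ge\ln^2\delta$. Then*
$$\varepsilon^{-m}(u^{(m)}_\varepsilon-u_\varepsilon)\longrightarrow-\frac{\mu_0}{\mu_1}\,\frac{A^s\partial_yu_0}{m!!\,(m-2)!!}\qquad\text{in }L^2_{\rm loc}(\overline{\Gamma^\circ}).$$
*Assume also that $\tau\notin\{1,\dots,m-1\}$ and that the coefficient of $r^\tau\sin\tau\theta$ in $u_0$ is non-zero. Then there is $c>0$ such that, for all small $R^\circ$,*
$$\liminf_{\varepsilon\to0}\varepsilon^{-m}\|u^{(m)}_\varepsilon-u_\varepsilon\|_{H^1(\Omega^\circ)}\ge c\,\gamma(R^\circ).$$

Real frequencies are excluded in [Bau26b] because the semi-infinite layer calls for a specific radiation condition. We give one in Definition 2.1.

**Theorem 1.4 (real frequencies).** *Let $\omega>0$, let $b>2\pi R_s$, and let $f$ have bounded support in $\mathcal N_{b/2}$. Fix an odd $m\ge3$ and a radius $R^\circ\le R$ such that*
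$$J_d(k_0R^\circ)\,J_d'(k_0R^\circ)\ne0\qquad\text{for all }d\in\tau\mathbb N^*.\tag{1.6}$$
*There exist $\varepsilon_0>0$ and $N_0$ such that the following holds for $\varepsilon\le\varepsilon_0$ and $N\ge N_0$.*

1. *Each of (1.1) and (1.4) has a unique outgoing solution. That of (1.1) is the limit of the solutions at frequency $\omega+i\eta$ as $\eta\to0^+$.*
2. *We have $\|\mathbf u^{(m)}_\varepsilon\|_b\le C\|f\|_{H^{-1}}$, and (1.5) holds for the norm of $H^1(\Omega^\circ\cap\mathcal N_b)$. The constants are independent of $\varepsilon$ and $N$.*

The positive zeros of $J_d$ and $J_d'$ exceed $d$. Hence (1.6) excludes only finitely many radii, and none below $\tau/k_0$.

Section 2 gathers estimates on the exact problem. Section 3 builds the modes and Section 4 the boundary conditions. Well-posedness is proven in Section 5 and convergence in Section 6. The only result we use from [Bau26a, Bau26b] is Proposition 3.2.

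## 2. Preliminary estimates

In this section and the next, constants and smallness thresholds are uniform for $\omega$ in a bounded set. We use the bilinear forms
$$\mathfrak a_D(w,v)=\int_D\big(\nabla w\cdot\nabla v-k_0^2wv\big),\qquad\mathfrak a_\varepsilon(w,v)=\int_{\Omega_\varepsilon}\big(\mu_\varepsilon\nabla w\cdot\nabla v-\omega^2\rho_\varepsilon wv\big).$$
For a cutoff function $\chi$ we have
$$\mathfrak a_\varepsilon(\chi w,v)=\mathfrak a_\varepsilon(w,\chi v)+\int\mu_\varepsilon\nabla\chi\cdot(w\nabla v-v\nabla w),\tag{2.1}$$
and likewise for $\mathfrak a_D$. Caccioppoli's inequality refers to the estimate obtained by testing an equation with $\chi^2\bar w$.

We fix a Lipschitz cutoff $\chi_b$, equal to 1 on $\mathcal N_b$ and to 0 outside $\mathcal N_{2b}$. We also fix a smooth function $\zeta$ of $\mathbf r/\varepsilon$, equal to 0 in the core and to 1 for $\mathbf r\ge2\varepsilon R_c$.

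### 2.1 The Dirichlet problem in the sector

Let $H_d(r)=H^{(1)}_d(k_0r)$, where $H_d^{(1)}$ is the Hankel function.

**Definition 2.1 (outgoing functions).** Let $w$ be defined on $D=\Omega\cap\{r>\sigma\}$ and vanish on $\Sigma_\Omega$. If $\Im\omega>0$, *outgoing* means $w\in H^1(D)$. If $\omega>0$, it means that $w$ is $H^1$ on every strip $\mathcal N_b$ and that, for each $d\in\tau\mathbb N^*$, the function $w_d(r)=\int_0^\Theta w\sin(d\theta)\,d\theta$ satisfies
$$\lim_{T\to\infty}\int_T^{T+1}r\,(w_d'H_d-w_dH_d')\,dr=0.\tag{2.2}$$
For a function on $\Omega_\varepsilon$, or a pair $(w,W)$, the energy on each strip is required to be finite including the layer.

Condition (2.2) is Sommerfeld's condition on each angular harmonic. Every $H^1(D)$ function satisfies it.

For $g\in L^2(\Omega)$ with bounded support and $\Im\omega>0$, let $\mathcal Rg\in H^1_0(\Omega)$ solve $-(\Delta+k_0^2)\mathcal Rg=g$. The next proof uses the classical Rellich and Morawetz multipliers; see [ChaMon05, PerVeg99].

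**Lemma 2.2.** *If $\operatorname{supp}g\subset\overline{\mathcal N_b}$, then $v=\mathcal Rg$ satisfies*
$$\|v\|_{H^1(\mathcal N_b)}+\|\partial_yv\|_{L^2(\Gamma)}+\|r^{-1/2}\nabla v\|_{L^2(\{r<1\})}\le C_b\|g\|_{L^2}.\tag{2.3}$$
*For $\omega>0$, the solutions at $\omega+i\eta$ converge in these norms as $\eta\to0^+$. Their limit, again denoted $\mathcal Rg$, satisfies (2.3). In all cases $\int g_1\mathcal Rg_2=\int g_2\mathcal Rg_1$.*

*Proof.* First let $\Im\omega>0$. By density, take $g\in C_c^\infty(\Omega)$. Then $v$ decays exponentially at infinity, and $|v|+r|\nabla v|=O(r^\tau)$ at the corner. Since $\tau>\frac12$, the corner contributes nothing to the integrations by parts below. Let $I=\|g\|_{L^2}\|v\|_{H^1(\mathcal N_b)}$. Testing with $\bar v$ gives $|\Im k_0^2|\,\|v\|_{H^1(\Omega)}^2\le CI$.

*Step 1.* Let $\mathbf e$ be the unit vector of angle $\Theta/2$. Multiplying the equation by $2\mathbf e\cdot\nabla\bar v$ and taking real parts gives
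$$\sin\tfrac\Theta2\int_{\partial\Omega}|\partial_nv|^2\le2\int|g||\nabla v|+2|\Im k_0^2|\int|v||\nabla v|\le CI.$$

*Step 2.* The multiplier $2\partial_r\bar v+\bar v/r$ similarly gives
$$\int_\Omega r^{-3}\big(2|\partial_\theta v|^2-\tfrac12|v|^2\big)\le CI.$$
To bound $\int|g||v|/r$ we have used Wirtinger's inequality $\int_0^\Theta|\partial_\theta v|^2\ge\tau^2\int_0^\Theta|v|^2$. The same inequality and $2\tau^2>\frac12$ yield $\int r^{-3}|v|^2\le CI$. Testing with $r^{-1}(1+r)^{-2}\bar v$ then gives $\int r^{-1}(1+r)^{-2}|\nabla v|^2\le CI$.

*Step 3.* Let $\theta_0=\frac13\min(\Theta,\frac\pi2)$. Take a smooth $\chi$ with bounded derivatives, supported in $\{r>1,\theta<2\theta_0\}$ and equal to 1 on $\{r>2,\theta<\theta_0\}$. Extend $v_1=\chi v$ by zero to $\{y>0\}$, and set $g_1=-(\Delta+k_0^2)v_1$. On $\operatorname{supp}\nabla\chi$ we have $e^{-y}\le C(1+r)^{-3}$. Step 2 therefore gives
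$$\|e^{-y/2}g_1\|_{L^2}^2\le C(\|g\|_{L^2}^2+I).$$

The Fourier transform in $x$ satisfies $-\partial_y^2\hat v_1+(\xi^2-k_0^2)\hat v_1=\hat g_1$ and $\hat v_1(\xi,0)=0$. If $\xi^2\ge|k_0|^2+1$, the Green function of this half-line problem is bounded by $e^{-|y-y'|}$. For the other values of $\xi$, we solve the Cauchy problem from $y=0$. In both cases,
$$\|\hat v_1(\xi,\cdot)\|_{L^2(0,2b)}\le C\big(|\partial_y\hat v_1(\xi,0)|+\|e^{-y/2}\hat g_1(\xi,\cdot)\|_{L^2}\big).$$
Plancherel's theorem and Step 1 now bound $v_1$ on $\{0<y<2b\}$. Step 2 bounds $v$ on the bounded part of $\mathcal N_{2b}$ where $\chi\ne1$. By Caccioppoli's inequality, $\|v\|_{H^1(\mathcal N_b)}^2\le C(\|g\|_{L^2}^2+I)$. Hence $I\le C\|g\|_{L^2}^2$, which proves (2.3).

*Step 4.* Let $\omega>0$ and $g=g_d(r)\sin d\theta$ with $g_d\in C_c^\infty(0,\infty)$. The solution at $\omega+i\eta$ is given by the radial kernel $\frac{i\pi}2J_d(k_0r_<)H^{(1)}_d(k_0r_>)$, which is continuous in $\eta\ge0$. On any strip, this solution and its gradient are $O(r^{-3/2})$ at infinity, uniformly in $\eta$. So it converges in the norms of (2.3). The general case follows from (2.3) and the density of finite sums of harmonics in $L^2(\Omega\cap B(0,r_0))$. Symmetry passes to the limit. ∎

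**Lemma 2.3 (Green's formula).** *Let $0<\sigma<b$. Let $w$ be outgoing on $D=\Omega\cap\{r>\sigma\}$, with $(\Delta+k_0^2)w=0$ outside $\overline{\mathcal N_b}$. If $g\in L^2(D)$ has bounded support and $v=\mathcal Rg$, then*
$$\int_Dwg=\int_{\Gamma\cap\{x>\sigma\}}w\,\partial_yv+\int_{\Omega\cap\{r=\sigma\}}w\,\partial_rv+\mathfrak a_D(w,\chi_bv).\tag{2.4}$$

*Proof.* Only the case $\omega>0$ needs an argument. By (2.3) and $H^2$ regularity away from the corner, both sides are continuous in $g\in L^2(D\cap B(0,r_0))$. So we may assume that $g$ has finitely many harmonics.

Let $\xi_T$ be radial, equal to 1 for $r<T$, to 0 for $r>T+1$, and affine in between. For large $r$, $v$ is a finite combination of the functions $H_d(r)\sin d\theta$. Thus (2.1) and (2.2) give $\mathfrak a_D(\xi_Tw,v)-\mathfrak a_D(w,\xi_Tv)\to0$. Integrate the first form by parts. The second equals $\mathfrak a_D(w,\xi_T\chi_bv)$, by the equation of $w$. Letting $T\to\infty$ gives (2.4). ∎

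### 2.2 Comparison with the exact problem

Fix a large constant $C_0$. Let $w$ vanish on $\partial\Omega_\varepsilon$. Poincaré's inequality on vertical segments, on arcs and near the core gives, for $\sigma\ge C_0\varepsilon$,
$$\begin{gathered}\varepsilon^{-1/2}\|w\|_{L^2(\Gamma\cap\{x>\varepsilon R_c\})}+\varepsilon^{-1}\|w\|_{L^2(\rm layer)}\le C\|\nabla w\|_{L^2(\rm layer)},\\\|w/\mathbf r\|_{L^2(\mathbf r<\sigma)}\le C\|\nabla w\|_{L^2(\mathbf r<\sigma)}.\end{gathered}\tag{2.5}$$

**Lemma 2.4.** *Fix $b>R_s$ and let $\varepsilon$ be small. Let $u$ be outgoing on $\Omega_\varepsilon$, vanish on $\partial\Omega_\varepsilon$, and satisfy*
$$\mathfrak a_\varepsilon(u,v)=\mu_0\int g_0v+\mathcal L(v)\qquad\text{for all }v\in H^1_0(\Omega_\varepsilon)\text{ with bounded support}.$$
*Assume that $g_0\in L^2$ has bounded support in $\mathcal N_b\cap\{\zeta=1\}$, and that $|\mathcal L(v)|\le\lambda\|v\|_{H^1(\mathcal N_b)}$. Let $u^0$ equal $\mathcal R(g_{0|\Omega})$ in the sectorial part and 0 elsewhere. Then*
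$$\|u\|_{H^1(\mathcal N_b)}\le C(\lambda+\|g_0\|_{L^2}),\qquad\|u-u^0\|_{L^2(\mathcal N_b)}\le C(\lambda+\sqrt\varepsilon\,\|g_0\|_{L^2}).$$
*For the same values of $\varepsilon$, the first bound holds on every wider strip, with another constant.*

*Proof.* Let $E=\|u\|_{H^1(\mathcal N_b)}$. Apply (2.4) with $w=\zeta u$, $\sigma=\varepsilon R_c$ and $g$ supported in $\mathcal N_{2b}$. The integral on the arc vanishes. By (2.3) and (2.5), the integral on $\Gamma$ is at most $C\sqrt\varepsilon E\|g\|_{L^2}$. The same bound holds for the commutator in (2.1), since $\|\nabla v\|_{L^2(r<2\varepsilon R_c)}\le C\sqrt\varepsilon\|g\|_{L^2}$. Finally,
$$\mathfrak a_\varepsilon(u,\zeta\chi_bv)=\mu_0\int u^0g+O(\lambda\|g\|_{L^2}).$$
Using (2.5) in the layer and near the core, we obtain
$$\|u-u^0\|_{L^2(\mathcal N_{2b})}\le C(\lambda+\sqrt\varepsilon E).$$
Caccioppoli's inequality and (2.3) give $E\le C(\lambda+\|g_0\|_{L^2}+\sqrt\varepsilon E)$, and the last term is absorbed. Once $E$ is bounded, the same computation with $g$ supported in a wider strip proves the last assertion. ∎

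**Corollary 2.5.** *Let $\omega$, $f$ and $b$ be as in Theorem 1.4. For small $\varepsilon$, (1.1) has a unique outgoing solution. It is the weak $H^1$ limit, on every strip, of the solutions at $\omega+i\eta$, and $\|u_\varepsilon\|_{H^1(\mathcal N_b)}\le C\|f\|_{H^{-1}}$.*

*Proof.* Lemma 2.4 gives uniqueness, and bounds on every strip that are uniform in $\eta$. It remains to check that any weak limit satisfies (2.2). Let $w$ be the solution at $\omega+i\eta$. For large $r$,
$$(rw_d')'+(k_0^2r-d^2/r)w_d=-d\,w(r,0)/r.$$
Since $w\in H^1$ and $H_d$ decays exponentially, this gives
$$r(w_d'H_d-w_dH_d')=d\int_r^\infty w(x,0)\,\frac{H_d(x)}{x}\,dx.\tag{2.6}$$
As $\eta\to0$, the traces converge weakly in $L^2$, and $H_d(x)/x$ converges strongly in $L^2(1,\infty)$. Hence (2.6) holds for the limit, and it implies (2.2). ∎

### 2.3 Local estimates

For $w\in H^1(\Omega_\varepsilon\cap\{\mathbf r<\sigma\})$ vanishing on $\partial\Omega_\varepsilon$, we denote by $\operatorname{res}_\sigma(w)$ the norm of $\mathfrak a_\varepsilon(w,\cdot)$ on $H^1_0(\Omega_\varepsilon\cap\{\mathbf r<\sigma\})$.

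**Lemma 2.6.**

1. *Let $\varepsilon\le C\ell\le C'$. Assume that the box $\mathcal Q=(x_0-2\ell,x_0+2\ell)\times(-\varepsilon,2\ell)$ lies in $\Omega_\varepsilon$ and avoids the core. Let $w$ solve the homogeneous equation in $\mathcal Q$ and vanish at $y=-\varepsilon$. With $I=(x_0-\ell,x_0+\ell)$, we have*
$$\|\nabla\partial_x^jw\|_{L^2(I\times(-\varepsilon,\ell))}+\ell^{1/2}\|\partial_x^j\partial_yw(\cdot,0^+)\|_{L^2(I)}+\sup_{I\times(0,\ell)}|\nabla^jw|\le C_j\ell^{-j}\|\nabla w\|_{L^2(\mathcal Q)}.\tag{2.7}$$
2. *Fix $R'>0$. If $\operatorname{res}_{R'}(w)=0$, then $\|\nabla w\|_{L^2(\mathbf r<\sigma)}\le C\sigma^\tau\|\nabla w\|_{L^2(\mathbf r<R')}$ for $C_0\varepsilon\le\sigma\le R'$.*

*Proof.* 1. The problem is invariant under translations in $x$, and $\|w\|_{L^2(\mathcal Q)}\le C\ell\|\nabla w\|_{L^2(\mathcal Q)}$. Caccioppoli's inequality, applied repeatedly to difference quotients on nested boxes, bounds $\nabla\partial_x^jw$. In $\{y>0\}$, the equation $\partial_y^2w=-(\partial_x^2+k_0^2)w$ bounds all other derivatives. Scaled Sobolev embeddings give (2.7).

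2. We use a Saint-Venant argument [Tou65]. Let $E(\sigma)=\int_{\mathbf r<\sigma}\mu_\varepsilon|\nabla w|^2$. The curve $\{\mathbf r=\sigma\}$ is an arc followed by a segment of length $\varepsilon$, and $w$ vanishes at its ends. Stretch the segment by the factor $\max(\mu_0/\mu_1,\mu_1/\mu_0)$ and apply Wirtinger's inequality. This gives
$$\int_{\mathbf r=\sigma}\mu_\varepsilon|w|^2\le\Big(\frac{\sigma+C\varepsilon}{\tau}\Big)^2\int_{\mathbf r=\sigma}\mu_\varepsilon|\partial_{\rm tan}w|^2.$$
By Green's formula and (2.5), for almost every $\sigma$,
$$E(\sigma)\le\int_{\mathbf r=\sigma}\mu_\varepsilon|\partial_{\mathbf r}w||w|+C\sigma^2E(\sigma)\le\frac{\sigma+C\varepsilon}{2\tau}E'(\sigma)+C\sigma^2E(\sigma).$$
Thus $E'\ge\big(\frac{2\tau}{\sigma+C\varepsilon}-C\sigma\big)E$, which we integrate from $\sigma$ to $R'$. ∎

## 3. Approximate modal decomposition of the exact solution

We now build modes on which every local solution of (1.1) decomposes, with an error of order higher than $\varepsilon^m$. Fix $\beta\in(0,\frac12)$ such that $\mathbb P\cap(m,m+\beta)=\emptyset$, and set
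$$[w]_\sigma=\max_{j\le m+1}\ \sup_{\Omega\cap\{r=\sigma\}}\sigma^j|\nabla^jw|.$$
In this section, $X\lesssim Y$ means that for every $\eta>0$ there is $C$ such that $X\le C(1+d)^C\varepsilon^{-\eta}Y$ for small $\varepsilon$. Here $d>0$ is the index of the mode, if there is one.

### 3.1 Singularities of the coated sector

Away from the core, the homogeneous problem reads
$$(\Delta+k_0^2)w=0\ \text{ in }\Omega,\qquad\partial_t^2w+\varepsilon^2Aw=0\ \text{ in the layer},\qquad\partial_tw_{|t=1}=\varepsilon\frac{\mu_0}{\mu_1}\partial_yw_{|y=0^+},\tag{3.1}$$
with continuity across $\Gamma$, and $w=0$ on $\Sigma_\Omega$ and at $t=0$.

Let $\mathcal Kg$ solve $-U''=g$ on $(0,1)$ with $U(0)=U'(1)=0$. Set $\mathcal U_j=\mathcal K^jt$ and $T_j=\mathcal U_j(1)$. The $T_j$ are the Taylor coefficients of the tangent.

A *term of degree $q$* is $\mathbf r^q$ times a polynomial in $\ln\mathbf r$, whose coefficients are smooth in $\theta$ on $\Omega$ and polynomial in $t$ in the layer. Terms are required to satisfy the continuity and Dirichlet conditions above.

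**Lemma 3.1.** *For $d\in\tau\mathbb Z^*$ and $j\in\mathbb N$ there are explicit functions $\Phi_{d,j}$, independent of $\varepsilon$, with the following properties.*

1. *The formal series $\Phi_d=\sum_j\varepsilon^j\Phi_{d,j}$ solves (3.1).*
2. *$\Phi_{d,j}$ is a convergent series of terms with degrees in $d-j+2\mathbb N$, each polynomial in $\omega^2$. The function $\Phi_{d,0}$ vanishes in the layer, and its first term is $r^d\sin d(\Theta-\theta)$.*
3. *For every $\eta>0$ and every product $\mathcal X$ of the operators $\mathbf r\partial_{\mathbf r},\partial_\theta,\partial_t$,*
$$|\mathcal X\Phi_{d,j}|\le C(1+|d|)^C\,\mathbf r^{d-j-\eta}\qquad(0<\mathbf r\le R_s).\tag{3.2}$$
*The constant is independent of $d$ when $d>0$.*

*Proof.* Write $\nu!$ for the Gamma function at $\nu+1$, and let $\kappa=k_0^2/4$. The functions
$$\mathcal J_\nu(r)=\sum_{i\ge0}\frac{(-\kappa)^ir^{\nu+2i}}{i!\,(\nu+i)!},\qquad\psi_\nu=\mathcal J_\nu(r)\sin\nu(\Theta-\theta)$$
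are entire in $(\nu,\kappa)$. Each $\psi_\nu$ solves Helmholtz's equation and vanishes on $\Sigma_\Omega$. The series gives, on $\Gamma$,
$$\psi_\nu=\sin(\nu\Theta)\mathcal J_\nu,\qquad\partial_y\psi_\nu=-\cos(\nu\Theta)(\mathcal J_{\nu-1}+\kappa\mathcal J_{\nu+1}),\qquad\mathcal J_\nu'=\mathcal J_{\nu-1}-\kappa\mathcal J_{\nu+1}.$$

We define meromorphic functions $a_{j,l}(z)$, for $|l|\le j$ and $l\equiv j\pmod2$. We set $a_{0,0}=1/z$. For $j\ge1$, we identify the powers of $X$ in
$$\begin{aligned}\sum_l\sin((l+z)\Theta)\,a_{j,l}X^l=-\frac{\mu_0}{\mu_1}\sum_{2i<j}T_i&\big((X^{-1}-\kappa X)^2+k_1^2\big)^i(X^{-1}+\kappa X)\\&\times\sum_l\cos((l+z)\Theta)\,a_{j-1-2i,l}X^l.\end{aligned}$$
These functions do not depend on $d$. In $\Omega$ we set
$$\Phi_{d,j}=\begin{cases}d!\displaystyle\sum_l\operatorname*{Res}_{z=0}\,a_{j,l}(z)\,\psi_{d+l+z}&\text{if }d\notin-\mathbb N,\\[3mm]g_d\displaystyle\sum_l\operatorname*{Res}_{z=0}\frac{a_{j,l}(z)}{z}\big(\psi_{d+l+z}-(-\kappa)^{|d|}\psi_{|d|+l+z}\big)&\text{if }d\in-\mathbb N,\end{cases}$$
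where $g_d=\operatorname{Res}_{z=0}(d+z)!$. In the layer we set
$$\Phi_{d,j}=\frac{\mu_0}{\mu_1}\sum_{2i<j}\mathcal U_i(t)\,A^i\partial_y\Phi_{d,j-1-2i}(x,0^+).$$

The three equations in (3.1) hold by construction. Since $d\Theta\in\pi\mathbb Z$, the recursion is exactly continuity across $\Gamma$ for $j\ge1$. For $j=0$ the trace on $\Gamma$ vanishes; in the second case this follows from $\mathcal J_d=(-\kappa)^{|d|}\mathcal J_{|d|}$. This proves item 1. Item 2 follows by taking residues term by term.

For item 3, write each residue as an integral over a small circle $|z|=\eta$. On this circle, for large $d$,
$$d!\,\mathcal J_{d+l+z}(r)=\frac{d!}{(d+l+z)!}\,r^{d+l+z}\big(1+O(r^2/d)\big).$$
The quotient of factorials is polynomially bounded in $d$, and each operator in $\mathcal X$ adds at most a factor $Cd$. Each remaining value of $d$ is bounded directly from the series. ∎

In non-resonant cases, the residues give the Bessel formulas of [Bau26b, Section 6.1]. For $d>0$ we record that
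$$\Phi_{d,0}=\varphi_d(r)\sin d(\Theta-\theta),\qquad\varphi_d=r^d\big(1+O(r^2/d)\big),\qquad r\varphi_d'=r^d\big(d+O(1)\big),\tag{3.3}$$
uniformly for $r\le R_s$.

### 3.2 Definition of the modes

The core enters through the corner profiles. The following statement is proven in [Bau26a]; see also [Bau26b, Theorems 5.1.12 and 5.2.5, and Section 5.3.2]. It does not involve the frequency.

**Proposition 3.2 (corner profiles).** *For $d\in\tau\mathbb N^*$ there are functions $\mathcal S_{d,j}$, $j\in\mathbb N$, which are $H^1$ on bounded parts of $\Omega_1$, vanish on $\partial\Omega_1$, and satisfy $\operatorname{div}(\mu\nabla\mathcal S_{d,j})=-\rho\,\mathcal S_{d,j-1}$ with $\mathcal S_{d,-1}=0$.*

*At infinity, $\mathcal S_{d,j}$ has an asymptotic expansion in terms with degrees in $d+2j-\mathbb P$, which may be differentiated any number of times. Its term of degree $d+2j$ vanishes in the layer and is a constant times $r^{d+2j}\sin d(\Theta-\theta)$ in $\Omega$. The constant is 1 for $j=0$.*

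Fix $d\in\tau\mathbb N^*$ with $d\le m$. In $\sum_j\omega^{2j}\varepsilon^{d+2j}\mathcal S_{d,j}(\cdot/\varepsilon)$, replace each profile by its expansion. We obtain a formal solution $Z_d^\infty$ of (3.1).

Its components have the form $\varepsilon^pF_{p,q}$, where $F_{p,q}$ is a term of degree $q$ depending polynomially on $\ln\varepsilon$, and
$$p\in\mathbb P,\qquad p+q\in d+2\mathbb N.$$
We call $2p+q$ the *weight* of the component. Only finitely many pairs $(p,q)$ lie below a given weight. The components with $p=0$ add up to $\Phi_{d,0}$, because they form a series solution $\sum_jc_jr^{d+2j}\sin d(\Theta-\theta)$ of Helmholtz's equation with $c_0=1$.

Let $M=2m+2$.

**Lemma 3.3 (matching).** *There are finitely many polynomials $P_{d,p,q}$, with coefficients polynomial in $\omega^2$, such that*
$$Z_d^\infty=\Phi_d+\sum_{p,q}\varepsilon^pP_{d,p,q}(\ln\varepsilon)\,\Phi_q+(\text{components of weight}>M).\tag{3.4}$$
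*The indices satisfy $p\in\mathbb P\setminus\{0\}$, $q\in\tau\mathbb Z^*$ and $p+q\ge d$.*

*Proof.* Take a non-zero component of least weight in the formal solution $Z_d^\infty-\Phi_d$. It has $p>0$. The system (3.1) expresses $\Delta F_{p,q}$, $\partial_t^2F_{p,q}$ and $\partial_tF_{p,q}|_{t=1}$ through components of smaller weight, so these three quantities vanish.

Hence $F_{p,q}$ is zero in the layer, and harmonic in $\Omega$ with zero trace on both sides. Separation of variables gives $q\in\tau\mathbb Z^*$ and $F_{p,q}=P(\ln\varepsilon)\,r^q\sin q(\Theta-\theta)$.

Subtract $\varepsilon^pP(\ln\varepsilon)\Phi_q$. By Lemma 3.1, this removes the component, changes only components of higher weight, and preserves the conditions on the indices. Finitely many such steps give (3.4). ∎

Write $\Phi_q^J=\sum_{0\le j\le J}\varepsilon^j\Phi_{q,j}$. The *modes* are
$$\Psi_d=\Psi_d^{\varepsilon,\omega}:=\Phi_d^m+\sum_{p\le m,\ q}\varepsilon^pP_{d,p,q}(\ln\varepsilon)\,\Phi_q^{m-p},\qquad d\in\tau\mathbb N^*,\tag{3.5}$$
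where the sum is omitted if $d>m$. By (3.2), the contribution of $\varepsilon^{p+j}\Phi_{q,j}$ has size $\lesssim\mathbf r^d(\varepsilon/\mathbf r)^{p+j}$. Positive elements of $\mathbb P$ exceed $\frac12$, so
$$[\Psi_d-\Phi_{d,0}]_\sigma\lesssim\sigma^d(\varepsilon/\sigma)^{1/2}\qquad(\varepsilon\le\sigma\le R_s).\tag{3.6}$$

The next lemma turns the modes into approximate solutions up to the core. We take $\Phi_{d,0}$ to be zero in the core.

**Lemma 3.4.** *There are functions $W_d$ on $\Omega_\varepsilon$, vanishing on $\partial\Omega_\varepsilon$, such that for $R\le\sigma\le R_s$,*
$$\operatorname{res}_\sigma(W_d)\lesssim\sigma^d\varepsilon^{m+\beta},\qquad\|W_d-\Phi_{d,0}\|_{L^2(\mathbf r<\sigma)}\lesssim\sigma^d\varepsilon^{1/2}.$$
*For $C_0\varepsilon\le\mathbf r\le R_s$, we have $W_d=\Psi_d$ if $d>m$, and $|W_d-\Psi_d|\lesssim\mathbf r^d(\varepsilon/\mathbf r)^{m+\beta}$ if $d\le m$.*

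*Proof.* The function $\Phi_q^J$ solves the equation exactly in $\Omega$. It leaves the source $\mu_1A(\varepsilon^{J-1}\Phi_{q,J-1}+\varepsilon^J\Phi_{q,J})$ in the layer and the flux jump $\mu_0\varepsilon^J\partial_y\Phi_{q,J}$ on $\Gamma$. Let $v\in H^1_0(\Omega_\varepsilon)$ vanish in the core and be supported in $\{\sigma_1\le\mathbf r\le\sigma\}$. By (3.2) and (2.5),
$$|\mathfrak a_\varepsilon(\Phi_q^J,v)|\lesssim\varepsilon^{J+1/2}\|x^{q-J-1}\|_{L^2(\sigma_1,\sigma)}\|\nabla v\|_{L^2}.\tag{3.7}$$

*Case $d>m$.* Set $W_d=\zeta\Phi_d^m$. Since $d\ge m+\beta$, we have $x^d\le\sigma^d(x/\sigma)^{m+\beta}$ for $x\le\sigma$. So (3.7) contributes
$$\lesssim\sigma^d\varepsilon^{m+1/2}\|x^{\beta-1}\|_{L^2(\varepsilon,\sigma)}\le C\sigma^d\varepsilon^{m+\beta}.$$
The commutator in (2.1) contributes $\lesssim(2R_c\varepsilon)^d\le C\sigma^d\varepsilon^{m+\beta}$.

*Case $d\le m$.* Set
$$Z_d=\sum_{j\le M}\omega^{2j}\varepsilon^{d+2j}\mathcal S_{d,j}(\cdot/\varepsilon),\qquad Y_d=\Phi_d^M+\sum_{p,q}\varepsilon^pP_{d,p,q}(\ln\varepsilon)\Phi_q^M.$$
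Let $W_d=\chi Z_d+(1-\chi)Y_d$, where $\chi$ is a smooth function of $\mathbf r/\sqrt\varepsilon$, equal to 1 for $\mathbf r\le\sqrt\varepsilon$ and to 0 for $\mathbf r\ge2\sqrt\varepsilon$.

In the zone $C_0\varepsilon\le\mathbf r\le2\sqrt\varepsilon$ we have $\mathbf r\le4\varepsilon/\mathbf r$. As $p+q\ge d$, it follows that
$$\varepsilon^p\mathbf r^q\le C_{p,q}\,\mathbf r^d(\varepsilon/\mathbf r)^{2p+q-d}.$$
Expand the profiles in $Z_d$ at infinity, and the functions in $Y_d$ at zero, beyond the weight $M$. By (3.4), the components of weight at most $M$ cancel. In this zone, therefore,
$$|Z_d-Y_d|+|\mathbf r\partial_{\mathbf r}(Z_d-Y_d)|\lesssim\mathbf r^d(\varepsilon/\mathbf r)^{M-d}.\tag{3.8}$$

By (2.1), the residual of $W_d$ has three parts.

- The source left by $Z_d$ is $\omega^{2M+2}\varepsilon^{d+2M}\rho_\varepsilon\mathcal S_{d,M}(\cdot/\varepsilon)$, up to sign. Its $L^2$ norm on $\operatorname{supp}\chi$ is $O(\varepsilon^M)$.
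- For $Y_d$, we apply (3.7) with $\sigma_1=\sqrt\varepsilon$ and use $\varepsilon^px^q\le C$. The result is $\lesssim\varepsilon^{M/2}$.
- The commutator is $\lesssim\varepsilon^{M/2}$, by (3.8) and (2.5).

Since $M/2=m+1$, the bound on the residual follows.

Every contribution to $Y_d-\Psi_d$ has $p+j\ge m+\beta$. With (3.8), this gives the bound on $W_d-\Psi_d$. In both cases, $|W_d-\Phi_{d,0}|\lesssim\mathbf r^d(\varepsilon/\mathbf r)^{1/2}$ for $\mathbf r\ge C_0\varepsilon$. On $\{\mathbf r<C_0\varepsilon\}$, both functions have $L^2$ norm $\lesssim\varepsilon(C_0\varepsilon)^d$. This proves the $L^2$ estimate. ∎

### 3.3 Final decomposition

**Proposition 3.5.** *Let $R<R'<R''\le R_s$ and let $\varepsilon$ be small. Assume that $\operatorname{res}_{R''}(w)=0$ and $\|w\|_{H^1(\mathbf r<R'')}\le1$. There are coefficients $\alpha_d$ with $|\alpha_d|\le C(R')^{-d}$ such that*
$$\Big[w-\sum_{d\in\tau\mathbb N^*}\alpha_d\Psi_d\Big]_\sigma\lesssim\sigma^{\min(\tau,m)}\Big(\frac\varepsilon\sigma\Big)^{m+\beta}\qquad(2C_0\varepsilon\le\sigma\le R).\tag{3.9}$$

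*Proof.* *Step 1.* Fix radii $R'\le\sigma_1<\sigma_2<\sigma_3<\sigma_0\le R''$. Consider $z$ with $\|z\|_{L^2(\mathbf r<\sigma_0)}=\nu$ and $\operatorname{res}_{\sigma_0}(z)=\lambda$. Let $\chi$ be a smooth function of $\mathbf r$, equal to 1 for $\mathbf r\le\sigma_3$ and supported in $\{\mathbf r<\sigma_0\}$.

Since $\partial_y\chi=0$ on $\Gamma$, the function $\chi z$ satisfies the hypotheses of Lemma 2.4 with
$$\mathcal L(v)=\mathfrak a_\varepsilon(z,\chi v),\qquad\mu_0g_0=-\mu_\varepsilon(2\nabla\chi\cdot\nabla z+z\Delta\chi).$$
Caccioppoli's inequality gives $\|g_0\|_{L^2}\le C(\nu+\lambda)$.

The function $\mathcal R(g_{0|\Omega})$ solves the homogeneous Dirichlet problem for $r<\sigma_3$. There it equals $\sum_d\alpha_d\Phi_{d,0}$, and orthogonality together with (3.3) gives $|\alpha_d|\le C(\nu+\lambda)\sigma_2^{-d}$. Set $z'=z-\sum_d\alpha_dW_d$. Lemmas 2.4 and 3.4 yield, for every $\eta>0$,
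$$\|z'\|_{L^2(\mathbf r<\sigma_1)}\le C(\varepsilon^{1/4}\nu+\lambda),\qquad\operatorname{res}_{\sigma_1}(z')\le\lambda+C_\eta\varepsilon^{m+\beta-\eta}(\nu+\lambda).$$

*Step 2.* Starting from $w$, apply Step 1 a total of $4m+4$ times, with radii decreasing from $R''$ to $R'$. Add up the coefficients. The remainder $z=w-\sum_d\alpha_dW_d$ has $L^2$ norm and residual $\lesssim\varepsilon^{m+\beta}$ on $\{\mathbf r<R'\}$. By Caccioppoli's inequality, $\|\nabla z\|_{L^2(\mathbf r<R)}\lesssim\varepsilon^{m+\beta}$.

*Step 3.* Let $\tilde z=w-\sum_d\alpha_d\Psi_d$, let $D=\Omega\cap\{\sigma/2<r<\sigma\}$, and let $\Xi$ be the right-hand side of (3.9). Step 2, (2.5) and Lemma 3.4 give $\sigma^{-1}\|\tilde z\|_{L^2(D)}\lesssim\Xi$.

For every $j$ we also have $\sigma^j|\nabla^j\tilde z|\lesssim1$ on $D$. For the series this is (3.2). For $w$ it follows from (2.7) near $\Gamma$, and from standard elliptic regularity elsewhere.

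The Gagliardo–Nirenberg inequality on $\sigma^{-1}D$, with $j$ large, now gives $[\tilde z]_\sigma\lesssim\Xi^{1-\vartheta}$ for any $\vartheta>0$. Since $\Xi\ge c\,\varepsilon^{2m+1}$, the loss is an arbitrarily small power of $\varepsilon$. This is (3.9). ∎

## 4. Construction of the effective boundary conditions

From now on $\|f\|_{H^{-1}}=1$ and $b>2\pi R_s$. When $\omega$ is real, we work under the assumptions of Theorem 1.4 with $\varepsilon$ small, and constants may depend on $R^\circ$ and $b$.

### 4.1 The condition along the layer

Let $(\cdot,\cdot)$ be the scalar product of $L^2(0,1)$. Define $\mathcal V_j\in\mathcal P$ by $\mathcal V_0=t$ and
$$(\mathcal V_j',V')=(Q\mathcal V_{j-1},V)\qquad\text{for all }V\in\mathcal P.$$

**Lemma 4.1.** *We have $\mathcal V_j(1)=T_j$ for $j<s$, and $T_s-\mathcal V_s(1)=\mathsf c_m:=\dfrac1{m!!\,(m-2)!!}$.*

*Proof.* The symmetry of $Q$ shows that $(\mathcal V_i',\mathcal V_j')$ depends only on $i+j$. Hence
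$$\mathcal V_{i+j}(1)=(\mathcal V_i',\mathcal V_j'),\qquad\mathcal V_{i+j+1}(1)=(Q\mathcal V_i,\mathcal V_j).$$
The same identities hold for the $\mathcal U_j$, without $Q$. The polynomial $\mathcal U_j$ is odd, with leading term $\pm t^{2j+1}/(2j+1)!$. By induction, $\mathcal V_j=\mathcal U_j$ whenever $2j+1\le s$. The identities then give $\mathcal V_j(1)=T_j$ for $j<s$.

If $s=2i+1$, they give $T_s-\mathcal V_s(1)=\|\mathcal U_i-Q\mathcal U_i\|^2$. If $s=2i$, then $\mathcal V_i'$ is the orthogonal projection of $\mathcal U_i'$ onto the even polynomials of degree less than $s$, and $T_s-\mathcal V_s(1)=\|\mathcal U_i'-\mathcal V_i'\|^2$.

In both cases we obtain the squared $L^2(0,1)$ norm of the Legendre polynomial of degree $s$, normalised to have leading coefficient $1/s!$. This squared norm is $\mathsf c_m$. ∎

To a function $w$ on $\Omega$, smooth up to $\Gamma$, we associate $h=\frac{\mu_0}{\mu_1}\partial_yw(\cdot,0^+)$ and
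$$\begin{gathered}U[w]=\sum_{j=0}^s\varepsilon^{2j+1}A^jh(x)\,\mathcal V_j(t),\qquad e[w]=U[w](\cdot,1)-w(\cdot,0),\\G[w]=e[w](r)\Big(1-\frac\theta\Theta\max\big(1,\tfrac rR\big)\Big)_+.\end{gathered}$$
The lifting $G[w]$ is supported in $\mathcal N_b$. We define the pair representing $w$ in the model, its Dirichlet data and its flux by
$$\mathcal Iw=(w+G[w],U[w]),\qquad\mathcal Dw=\operatorname{tr}\mathcal Iw,\qquad\mathcal Fw=\big(\partial_rw_{|\Sigma^\circ},\,Q\partial_xU[w](R^\circ)\big).$$
Since $\varepsilon\le R^\circ\le R$, these definitions give
$$\|\mathcal Dw\|_{\mathcal T}+R^\circ\|\mathcal Fw\|_{\mathcal T}\le C\sqrt{R^\circ}\,[w]_{R^\circ}.\tag{4.1}$$
For $\mathbf v\in H$ we have $\varepsilon\|QV(R^\circ)\|^2\le2\varepsilon\|V\|_{L^2}\|\partial_xQV\|_{L^2}\le C\varepsilon\|\mathbf v\|_b^2$. With the scaled trace inequality on $\Sigma^\circ$, this gives
$$\|\operatorname{tr}\mathbf v\|_{\mathcal T}\le C\sqrt{R^\circ}\,\|\mathbf v\|_b.\tag{4.2}$$

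**Lemma 4.2 (consistency along the layer).** *If $R^\circ\ge C_0\varepsilon$, then $\|G[u_\varepsilon]\|_{H^1(\Omega^\circ)}\le C\varepsilon^m\gamma(R^\circ)$, and*
$$\big|a(\mathcal Iu_\varepsilon,\mathbf v)+\langle\mathcal Fu_\varepsilon,\operatorname{tr}\mathbf v\rangle-\langle f,\bar v\rangle\big|\le C\varepsilon^m\gamma(R^\circ)\|\mathbf v\|_b$$
*for $\mathbf v\in H$ with bounded support. The pair $\mathcal Iu_\varepsilon$ is outgoing, and its norm on $\{R^\circ<\mathbf r<2R^\circ\}$ is at most $C(R^\circ)^\tau$.*

*Proof.* Cover $\Gamma^\circ$ by intervals $I=(x_0-\ell,x_0+\ell)$ with $\ell=c\min(x_0,R)$. For small $c$, the boxes $\mathcal Q$ of Lemma 2.6 avoid the core and the source, and they can be chosen with bounded overlap. Let $E_I=\|\nabla u_\varepsilon\|_{L^2(\mathcal Q)}$. Then $\sum_IE_I^2\le C$, and $E_I\le C\ell^\tau$ by Lemma 2.6. Summing over dyadic scales,
$$\sum_I(\varepsilon/\ell)^{2m}E_I^2\le C\varepsilon^{2m}\gamma(R^\circ)^2.\tag{4.3}$$

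Let $U_\varepsilon(x,t)$ be the exact solution in the layer. By (3.1), $U_\varepsilon=\varepsilon h\,t+\varepsilon^2\mathcal KAU_\varepsilon$. Iterating this identity and using Lemma 4.1 gives
$$e[u_\varepsilon]=-\mathsf c_m\varepsilon^mA^sh-\varepsilon^{m+1}(\mathcal K^{s+1}A^{s+1}U_\varepsilon)_{|t=1}.\tag{4.4}$$
By (2.7) and Poincaré's inequality in $t$,
$$\|\partial_x^jh\|_{L^2(I)}\le C\ell^{-j-1/2}E_I,\qquad\|\partial_x^jU_\varepsilon\|_{L^2(I\times(0,1))}\le C\sqrt\varepsilon\,\ell^{-j}E_I.$$
Writing $e=e[u_\varepsilon]$ and $G=G[u_\varepsilon]$, we deduce
$$\|G\|_{H^1(r\in I)}\le C\big(\ell^{-1/2}\|e\|_{L^2(I)}+\ell^{1/2}\|e'\|_{L^2(I)}\big)\le C(\varepsilon/\ell)^mE_I.$$
With (4.3), this proves the bound on $G$.

The same estimates bound the energy norm of $U[u_\varepsilon]$ on $I$ by $CE_I$. The last sentence of the lemma follows, since $G\in H^1(\Omega^\circ)$ is outgoing.

Finally, integrate by parts in $\Omega^\circ$ and along $\Gamma^\circ$. The definition of the $\mathcal V_j$ makes the sum over $j$ telescope. The term $\mu_1h\bar V(\cdot,1)$ cancels the flux through $\Gamma^\circ$. What remains is
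$$a(\mathcal Iu_\varepsilon,\mathbf v)+\langle\mathcal Fu_\varepsilon,\operatorname{tr}\mathbf v\rangle-\langle f,\bar v\rangle=\mu_0\mathfrak a_{\Omega^\circ}(G,\bar v)-\mu_1\varepsilon^{m+1}\int_{\Gamma^\circ}A^{s+1}h\,(Q\mathcal V_s,V).$$
On $I$, the last term is at most $C(\varepsilon/\ell)^{m+3/2}E_I\,\varepsilon^{-1/2}\|\partial_tV\|_{L^2(I\times(0,1))}$. We conclude by (4.3). ∎

### 4.2 The transparent condition around the corner

For very small discs we first change the unit of length, so that the logarithms in the modes remain comparable to $\ln\delta$. Set
$$\hat R=\max(R^\circ,\delta^{2m}),\qquad L=R^\circ/\hat R\le1,\qquad\Psi_n^\circ=\hat R^{-n\tau}\,\Psi_{n\tau}^{\varepsilon/L,\,L\omega}(\cdot/L).$$
Note that $L=1$ whenever $\varepsilon\le(R^\circ)^2$.

**Definition 4.3 (operator of the DtN).** Let $B_{jn}=\langle\mathcal D\Psi_n^\circ,\mathcal F\Psi_j^\circ\rangle$. Let $N_*\ge0$ be the largest integer not exceeding $\min(N,\lceil\ln^2\delta\rceil)$ for which the matrix $B=(B_{jn})_{j,n\le N_*}$ satisfies
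$$\Im(\omega\,c^*Bc)>0\qquad\text{for all }c\in\mathbb C^{N_*}\setminus\{0\}.\tag{4.5}$$
If $\omega$ is real, replace (4.5) by the invertibility of $B$. For $\xi\in\mathcal T$, set
$$\mathbf S\xi=\sum_{n\le N_*}c_n\,\mathcal F\Psi_n^\circ,\qquad\text{where}\quad Bc=\big(\langle\xi,\mathcal F\Psi_j^\circ\rangle\big)_{j\le N_*}.$$

The definition gives at once
$$\mathbf S\,\mathcal D\Psi_n^\circ=\mathcal F\Psi_n^\circ\quad(n\le N_*),\qquad\overline{\langle\mathbf S\xi,\xi\rangle}=c^*Bc.\tag{4.6}$$

Let $\phi_n=(R^\circ)^{-n\tau}\Phi_{n\tau,0}$. Define $B^0$ and $\mathbf S_0$ by the same formulas, with $(\phi_n,0)$ and $(\partial_r\phi_n,0)$ in place of $\mathcal D\Psi_n^\circ$ and $\mathcal F\Psi_n^\circ$. Then $\mathbf S_0$ is the truncated DtN map of the uncoated corner. For $n\le N_*$, it multiplies $\sin n\tau\theta$ by $\varphi_{n\tau}'(R^\circ)/\varphi_{n\tau}(R^\circ)$.

**Lemma 4.4.** *There is $\delta_0>0$, independent of $N$, such that for $\delta\le\delta_0$,*
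$$N_*=\min(N,\lceil\ln^2\delta\rceil),\qquad\|\mathbf S\|\le CN_*^3/R^\circ,\qquad\|\mathbf S-\mathbf S_0\|\le C\delta^{1/4}/R^\circ.$$
*If $\Im\omega>0$, then $\delta_0$ and $C$ are also independent of $R^\circ$.*

*Proof.* For small $\delta$ we have $\hat R\le R$, and $\hat\varepsilon:=\varepsilon/L=\delta\hat R$ lies in $[\delta^{2m+1},\delta R]$. We apply (3.6) with parameters $(\hat\varepsilon,L\omega)$ at the radius $\hat R$. Since $[\cdot]$ is invariant under scaling, we get
$$[\Psi_n^\circ-\phi_n]_{R^\circ}\le Cn^C\delta^{1/3},\qquad[\phi_n]_{R^\circ}\le Cn^C\qquad\text{for all }n\ge1.\tag{4.7}$$
At $x=R^\circ$, the quantities $U[\phi_n]$, $R^\circ\partial_xU[\phi_n]$ and $e[\phi_n]$ are $O(n^C\delta)$. By (4.1),
$$\|\mathcal D\Psi_n^\circ-(\phi_n,0)\|_{\mathcal T}+R^\circ\|\mathcal F\Psi_n^\circ-(\partial_r\phi_n,0)\|_{\mathcal T}\le C\sqrt{R^\circ}\,n^C\delta^{1/3}.\tag{4.8}$$
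For matrices of size at most $\lceil\ln^2\delta\rceil$, it follows that $\|B-B^0\|\le C\delta^{1/3}|\ln\delta|^C$.

The matrix $B^0$ is diagonal, and
$$\overline{B^0_{nn}}=\mu_0\int_{\Omega\cap\{r<R^\circ\}}\big(|\nabla\phi_n|^2-k_0^2|\phi_n|^2\big).$$
If $\Im\omega>0$, we obtain, with $d=n\tau$,
$$\Im(\omega B^0_{nn})\ge c\,d^2(R^\circ)^{-2d}\int_0^{R^\circ}|\varphi_d|^2\,\frac{dr}r\ge c'>0.$$
Indeed, by (3.3), $|\varphi_d|\ge r^d/2$ on $(0,R)$ for large $d$. For the finitely many other values of $d$, this holds on $(0,c''R^\circ)$.

If $\omega>0$, then $|B^0_{nn}|\ge c'$ by (3.3) for large $n$, and by (1.6) for the other values.

In both cases, $B$ passes the test of Definition 4.3 for small $\delta$, and $\|B^{-1}\|\le C$. The two operator bounds follow from (4.8) and $\|(\partial_r\phi_n,0)\|_{\mathcal T}\le Cn/\sqrt{R^\circ}$. ∎

## 5. Well-posedness of the effective models

With absorption, the model is coercive. At a real frequency, we compare it with the Dirichlet problem in the sector.

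### 5.1 Absorbing frequencies

*Proof of Theorem 1.1.* Write $a(\mathbf v,\mathbf v)=X-\omega^2Y$ with $X,Y\ge0$, as in (1.3). By (4.5) and (4.6),
$$\Im\Big(\omega\,\overline{a(\mathbf v,\mathbf v)+\langle\mathbf S\operatorname{tr}\mathbf v,\operatorname{tr}\mathbf v\rangle}\Big)\ge\Im\omega\,(X+|\omega|^2Y)\ge c\|\mathbf v\|^2,$$
where $c$ depends only on $\omega,\mu_0,\mu_1,\rho_0$. Using a fixed cutoff around $\operatorname{supp}f$, we have $|\langle f,\bar v\rangle|\le C\|\mathbf v\|$. The Lax–Milgram theorem concludes the proof. ∎

### 5.2 Real frequencies

**Proposition 5.1.** *Under the assumptions of Theorem 1.4, let $\varepsilon$ be small and $N$ large. Let $\mathbf w$ be an outgoing solution of (1.4) with a right-hand side $\mathcal L$ such that $|\mathcal L(\mathbf v)|\le\lambda\|\mathbf v\|_b$. Then $\|\mathbf w\|_b\le C\lambda$. Moreover, (1.4) has a unique outgoing solution.*

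*Proof.* *Step 1.* The eigenvalues of $\mathbf S_0$ are real, and bounded below uniformly in $N_*$, by (3.3) and (1.6). Lemma 4.4 then gives $\Re\langle\mathbf S\xi,\xi\rangle\ge-C\|\xi\|_{\mathcal T}^2$. The multiplicative trace inequality gives
$$\|\operatorname{tr}\mathbf w\|_{\mathcal T}^2\le C\|w\|_{L^2(\mathcal N_b)}\|\mathbf w\|_b+C\varepsilon\|\mathbf w\|_b^2.$$
We also have $\varepsilon\|QW\|_{L^2}^2\le\varepsilon^2\|\mathbf w\|_b^2$. Testing with $(\chi_b^2w,W)$, which is allowed by truncation, we obtain for small $\varepsilon$
$$\|\mathbf w\|_b\le C\big(\lambda+\|w\|_{L^2(\mathcal N_{2b})}\big).\tag{5.1}$$

*Step 2.* Let $g$ have bounded support in $\Omega^\circ\cap\mathcal N_{2b}$, and let $v=\mathcal Rg$. Apply (2.4) with $\sigma=R^\circ$, and test the model with $(\chi_b\bar v,0)$.

Let $\Pi$ be the projector of $L^2(\Sigma^\circ)$ onto the first $N_*$ harmonics. Inside the disc, $v$ is a series of the $\phi_n$. Hence
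$$\langle\mathbf S_0\operatorname{tr}\mathbf w,(\bar v,0)\rangle=\mu_0\int_{\Sigma^\circ}(\Pi w)\,\partial_rv.$$
It follows that
$$\mu_0\int wg=\mu_0\int_{\Gamma^\circ}w\,\partial_yv+\mu_0\int_{\Sigma^\circ}(w-\Pi w)\,\partial_rv+\mathcal L(\chi_b\bar v,0)-\langle(\mathbf S-\mathbf S_0)\operatorname{tr}\mathbf w,(\bar v,0)\rangle.$$

We have $\|w\|_{L^2(\Gamma^\circ)}\le\sqrt\varepsilon\|\mathbf w\|_b$. The trace on $\Sigma^\circ$ is compact, so $\|w-\Pi w\|_{L^2(\Sigma^\circ)}\le\vartheta(N_*)\|\mathbf w\|_b$ with $\vartheta(n)\to0$ as $n\to\infty$. By (2.3) and elliptic regularity near $\Sigma^\circ$,
$$\|w\|_{L^2(\mathcal N_{2b})}\le C\lambda+C\big(\sqrt\varepsilon+\vartheta(N_*)+\|\mathbf S-\mathbf S_0\|\big)\|\mathbf w\|_b.$$
By Lemma 4.4, the bracket is small when $\varepsilon$ is small and $N$ is large. With (5.1), this proves the estimate, and hence uniqueness.

*Step 3.* Fix such $\varepsilon$ and $N$. Replace $\omega$ by $\omega+i\eta$ in the form $a$, keeping $\mathbf S$ unchanged. The finite matrix $\mathbf S_0$ is continuous in the frequency, so Steps 1 and 2 hold uniformly for small $\eta>0$. The problem is now a finite rank perturbation of a coercive one, so uniqueness implies existence in $H$.

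Taking $g$ in wider strips in Step 2, and using Caccioppoli's inequality, bounds these solutions on every strip. A subsequence converges weakly as $\eta\to0$. Its limit solves (1.4), and it is outgoing by the argument of (2.6). ∎

## 6. Convergence of the effective models

We now combine stability with the consistency of the two boundary conditions. We will use that $\gamma(\sigma)\ge c\max(1,\sigma^{\tau-m})$ for $\sigma\le R$. In particular,
$$\delta^m(R^\circ)^{\min(\tau,m)}\le C\varepsilon^m\gamma(R^\circ).\tag{6.1}$$

*Proof of Theorems 1.2 and 1.4.* Let $\mathcal E$ be the bracket in (1.5). In Steps 1 and 2 we assume $\delta\le\delta_0$, reducing $\delta_0$ if necessary.

*Step 1: consistency of the DtN.* Fix $R<R_1<R'<R''<R_s$. The function $u_\varepsilon(L\,\cdot)$ solves the homogeneous problem with parameters $(\hat\varepsilon,L\omega)$ on $\{\mathbf r<R''\}$. By Lemma 2.6 and (2.5), its $H^1$ norm there is at most $CL^\tau$.

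We apply Proposition 3.5 at the radius $\hat R$. Since $\hat\varepsilon\ge\delta^{2m+1}$, the factor $\hat\varepsilon^{-\eta}$ can be absorbed in $\delta^{\beta/2}$. We obtain $u_\varepsilon=\sum_n\alpha_n\Psi_n^\circ+z$ near $\Sigma^\circ$, with
$$|\alpha_n|\le CL^\tau(\hat R/R')^{n\tau},\qquad[z]_{R^\circ}\le CL^\tau\hat R^{\min(\tau,m)}\delta^{m+\beta/2}\le C(R^\circ)^{\min(\tau,m)}\delta^{m+\beta/2}.$$
By (4.6), the operator $\mathbf S\mathcal D-\mathcal F$ annihilates the first $N_*$ modes. Using (4.1), (4.7) and Lemma 4.4, we get
$$\begin{aligned}\sqrt{R^\circ}\,\|(\mathbf S\mathcal D-\mathcal F)u_\varepsilon\|_{\mathcal T}&\le CN_*^3\Big([z]_{R^\circ}+\sum_{n>N_*}n^C|\alpha_n|\Big)\\&\le C\varepsilon^m\gamma(R^\circ)+C(R^\circ)^\tau(\hat R/R_1)^{N_*\tau}.\end{aligned}$$
Here we used (6.1), $N_*\le\lceil\ln^2\delta\rceil$ and $L\hat R=R^\circ$. The powers of $n$ were absorbed by passing from $R'$ to $R_1$.

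The last term is at most $C\mathcal E$ in each of the following cases.

- If $N_*=\lceil\ln^2\delta\rceil$, then $(\hat R/R_1)^{N_*\tau}\le(R/R_1)^{\tau\ln^2\delta}\le C\delta^m$, and (6.1) applies.
- If $L<1$, then $\hat R=\delta^{2m}$ and $N_*\ge1$. So $(\hat R/R_1)^{N_*\tau}\le C\delta^{2m\tau}\le C\delta^m$, and (6.1) applies again.
- Otherwise $N_*=N$ and $\hat R=R^\circ$, and the term is at most $C(R^\circ/R)^{(N+1)\tau}$.

*Step 2: conclusion for small $\delta$.* Let $\mathbf w=\mathbf u^{(m)}_\varepsilon-\mathcal Iu_\varepsilon$. By Lemma 4.2, Step 1 and (4.2), it is an outgoing solution of the model with a right-hand side bounded by $C\mathcal E\|\mathbf v\|_b$. Coercivity if $\Im\omega>0$, and Proposition 5.1 if $\omega>0$, give respectively
$$\|\mathbf w\|\le C\mathcal E,\qquad\|\mathbf w\|_b\le C\mathcal E.\tag{6.2}$$
Since $u^{(m)}_\varepsilon-u_\varepsilon=w+G[u_\varepsilon]$, Lemma 4.2 gives the error estimate. With Corollary 2.5 and Proposition 5.1, this completes the proof of Theorem 1.4.

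*Step 3: the case $\delta>\delta_0$ and $\Im\omega>0$.* Let $\sigma=\varepsilon\max(C_0,1/\delta_0)\ge R^\circ$. If $2\sigma>R$, then $\mathcal E$ is bounded below, and (1.5) follows from the stability of both problems.

Otherwise, take a cutoff $\chi$ depending on $\mathbf r/\sigma$, equal to 0 for $\mathbf r\le\sigma$ and to 1 for $\mathbf r\ge2\sigma$. The pair $\tilde{\mathbf u}=\chi\,\mathcal Iu_\varepsilon$ has zero trace, so $\mathbf S$ does not contribute to its residual. We apply Lemma 4.2 with the radius $\sigma$ and the test function $\chi\mathbf v$. The analogue of (2.1) for $a$, Poincaré's inequality and the last assertion of that lemma give
$$|a(\tilde{\mathbf u},\mathbf v)-\langle f,\bar v\rangle|\le C\big(\varepsilon^m\gamma(\sigma)+\sigma^\tau\big)\|\mathbf v\|.$$
By coercivity, $\|\mathbf u_\varepsilon^{(m)}-\tilde{\mathbf u}\|\le C(\varepsilon^m\gamma(\sigma)+\sigma^\tau)$. By Lemmas 2.6 and 4.2, $\|\tilde u-u_\varepsilon\|_{H^1(\Omega^\circ)}$ has the same bound. Finally,
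$$\sigma^\tau\le C\varepsilon^m\gamma(\sigma)\le C\varepsilon^m\gamma(R^\circ).$$
This proves (1.5). ∎

*Proof of Proposition 1.3.* For small $\varepsilon$ we are in the first case of Step 1 above, so $\|\mathbf w\|=O(\varepsilon^m)$. Hence $\|w\|_{L^2(\Gamma^\circ)}=O(\varepsilon^{m+1/2})$. On $\Gamma^\circ$ we have $u^{(m)}_\varepsilon-u_\varepsilon=w+e[u_\varepsilon]$. By (4.4),
$$\varepsilon^{-m}(u^{(m)}_\varepsilon-u_\varepsilon)=-\mathsf c_m\frac{\mu_0}{\mu_1}A^s\partial_yu_\varepsilon+O(\sqrt\varepsilon)\qquad\text{in }L^2(\Gamma^\circ).$$
Lemma 2.4 gives $u_\varepsilon\to u_0$ in $L^2_{\rm loc}$. The bounds (2.7) upgrade this to convergence of all derivatives, locally up to $\Gamma$. This proves the limit.

Under the additional assumptions, separation of variables at the corner gives
$$A^s\partial_yu_0(x,0)\sim c_0\,(\tau-1)\cdots(\tau-m+1)\,x^{\tau-m}\qquad(x\to0),$$
with a non-zero coefficient. Every $z\in H^1(\Omega^\circ)$ that vanishes on $\Sigma_\Omega$ satisfies
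$$\int_{\Gamma^\circ}|z|^2\,\frac{dx}x\le\Theta\,\|\nabla z\|_{L^2(\Omega^\circ)}^2.$$
We apply this to $z=\varepsilon^{-m}(u^{(m)}_\varepsilon-u_\varepsilon)$. For a fixed $x_0>0$, the square of the lower limit is then at least $c\int_{R^\circ}^{x_0}x^{2\tau-2m-1}dx$. This is comparable to $\gamma(R^\circ)^2$ when $R^\circ\le x_0/2$. ∎

## 7. Conclusion and perspectives

A corner does not limit the order of effective models. A local condition with finitely many auxiliary unknowns, combined with a finite rank condition around the corner, reaches any prescribed order at every angle, with or without absorption.

We have not estimated the growth with $m$ of the constant in (1.5), so we make no claim of convergence as $m\to\infty$ at fixed $\varepsilon$. At real frequencies, the analysis needs $\varepsilon$ small and does not cover layers thick enough to carry guided waves. The models have not yet been tested numerically.
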